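\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\camo}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\matnn}{\mathrm{Mat}(n \times n; \CC)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\lie}{Lie}

\title[Hamiltonian density property for Calogero--Moser spaces]{A short proof of the Hamiltonian density property for Calogero--Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andrist and Huang that four complete Hamiltonians generate the Lie algebra of regular functions on the Calogero--Moser space $\mathcal{C}_n$. It rests on an elementary criterion for a Lie subalgebra of a Poisson algebra to be closed under multiplication.
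\end{abstract}

\maketitle

\section{Introduction}

Anders\'en--Lempert theory originated in the work of Anders\'en and Lempert \cite{AL92} and of Forstneri\v{c} and Rosay \cite{FR93} on the automorphisms of $\CC^n$. Varolin \cite{Var01} isolated the condition on which it depends, the \emph{density property}: the complete vector fields have to generate a dense Lie algebra. In the symplectic setting, the first result is due to Forstneri\v{c} \cite{For96}, who treated $\CC^{2n}$ in 1996. Andrist and Huang \cite{AH25} established the Hamiltonian and the symplectic density property for the Calogero--Moser spaces, whose ordinary density property was known from \cite{And21}. Very recently, Huang and Kutzschebauch \cite{HK26} obtained both properties for cotangent bundles of holomorphically flexible Stein manifolds.

The purpose of this paper is to simplify the proof for the Calogero--Moser spaces.

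\begin{definition}
For $n \geq 1$ let
\[
\widetilde{\camo}_n = \{ (X,Y) \in \matnn^2 : \rank([X,Y] + \id) = 1 \}.
\]
The \emph{Calogero--Moser space} is the quotient $\camo_n = \widetilde{\camo}_n /\!/ \gl_n(\CC)$ by simultaneous conjugation.
\end{definition}

By Wilson \cite[Section 1]{Wil98}, $\camo_n$ is a smooth affine symplectic variety of dimension $2n$. Its ring of regular functions $\CC[\camo_n]$ is therefore a Lie algebra under the Poisson bracket. We write $\lie(\FF)$ for the Lie subalgebra generated by a set $\FF$. In forming it, only linear combinations and brackets may be used.

\begin{theorem}[Andrist--Huang]
\label{thm-main}
For every $n \geq 1$ we have $\lie(\FF) = \CC[\camo_n]$, where
\[
\FF = \{ \tr Y, \ \tr Y^2, \ \tr X^3, \ (\tr X)^2 \}.
\]
The Hamiltonian vector fields of these four functions are complete, and $\camo_n$ has the Hamiltonian holomorphic density property.
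\end{theorem}

As in \cite{AH25}, standard arguments then give the symplectic density property and a description of the automorphisms that are isotopic to the identity.

\begin{corollary}
\label{cor-main}
The space $\camo_n$ has the symplectic holomorphic density property. Every automorphism that is joined to the identity by a jointly $C^1$-smooth path of symplectic holomorphic automorphisms is a locally uniform limit of compositions of the maps that send $(X,Y)$ to
\[
(X + t \id, Y), \quad (X + tY, Y), \quad (X, Y + tX^2), \quad (X, Y + t (\tr X) \id),
\]
where $t \in \CC$.
\end{corollary}

The difficulty in Theorem \ref{thm-main} is to obtain \emph{products} of traces from brackets. In \cite[Sections 6 and 7]{AH25} they are constructed type by type, through nested inductions on the degree, the number of factors and the exponents, with the rank condition controlling the error terms. A second proof of the density property \cite{AH26} passes through the traceless Calogero--Moser space, which is treated by inductions of the same kind.

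We show instead that $\lie(\FF)$ is closed under multiplication for a formal reason. Put $a = \tr X$. An integration by parts shows that $\{a, \cdot\}$ maps $\lie(\FF)$ onto itself. Since $a^2 \in \lie(\FF)$, two applications of the Leibniz rule then give all products at once. This is Proposition \ref{prop-criterion}, the new ingredient, which holds in any Poisson algebra. It remains to find generators of the \emph{ring} $\CC[\camo_n]$ inside $\lie(\FF)$. We take the coefficients of $\tr (X + tY)^d$, for which a single induction suffices, see Proposition \ref{prop-ring}. Beyond the construction of $\camo_n$, the proof of $\lie(\FF) = \CC[\camo_n]$ quotes only the classical fact that traces of words generate the invariants of matrices.

\section{A Criterion for the Hamiltonian Density Property}
\label{sec-criterion}

Let $M$ be a Stein manifold with a symplectic holomorphic form $\omega$. A holomorphic vector field $V$ on $M$ is \emph{symplectic} if $i_V \omega$ is closed, and \emph{Hamiltonian} if $i_V \omega = dH$ for a holomorphic function $H$. In the latter case we write $V = V_H$. The Poisson bracket is $\{F, H\} = V_H(F)$, and it satisfies
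\begin{equation}
\label{eq-antihom}
[V_F, V_H] = - V_{\{F,H\}}.
\end{equation}

\begin{definition}[\cite{AH25}]
The manifold $(M, \omega)$ has the \emph{Hamiltonian holomorphic density property} if every Hamiltonian holomorphic vector field is a locally uniform limit of Lie combinations of complete Hamiltonian holomorphic vector fields. The \emph{symplectic holomorphic density property} is defined in the same way with symplectic vector fields.
\end{definition}

Proofs of density properties often use the Leibniz rule to find a module over a ring of functions inside a Lie algebra. See Kaliman and Kutzschebauch \cite{KK08} and, in the symplectic setting, \cite[Section 3]{HK26}. In the following criterion, the Lie algebra itself turns out to be a ring. Recall that a linear operator is \emph{locally nilpotent} if every vector is annihilated by some power of it.

\begin{proposition}
\label{prop-criterion}
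Let $A$ be a commutative Poisson algebra over $\CC$, let $T \subset A$ be a linear subspace, and let $a \in T$. Assume that $D = \{a, \cdot\}$ is locally nilpotent on $A$ and that $D(T) = T$. Then $L = \lie(T \cup \{a^2\})$ is closed under multiplication.
\end{proposition}

\begin{proof}
Since $a \in L$, we have $D(L) \subset L$. Since $\{a^2, f\} = 2a \, Df$, we also have
\begin{equation}
\label{eq-square}
a \cdot D(L) \subset L.
\end{equation}
In particular $aT = a \cdot D(T) \subset L$. Thus $S = T + aT$ is a subspace of $L$. It contains $T$ and $a^2$, so it generates $L$. Moreover $D(S) = S$, because $D$ commutes with multiplication by $a$.

We claim that $D(L) = L$. By the Jacobi identity, $L$ is spanned by $S$ and the brackets $\{s, f\}$ with $s \in S$ and $f \in L$. As $S = D(S) \subset D(L)$, only these brackets need to be considered. For $u, v \in L$, the identity $D\{u,v\} = \{Du, v\} + \{u, Dv\}$ allows us to integrate by parts:
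\[
\{Du, v\} \equiv - \{u, Dv\} \pmod{D(L)}.
\]
Choose $m$ with $D^m f = 0$, and then $h \in S$ with $D^m h = s$. We obtain
\[
\{s, f\} = \{D^m h, f\} \equiv (-1)^m \{h, D^m f\} = 0 \pmod{D(L)},
\]
which proves the claim.

Now \eqref{eq-square} says that $aL \subset L$. Hence, for all $f, g \in L$,
\[
g \cdot Df = \{ag, f\} - a \{g, f\} \in L.
\]
Since every element of $L$ has the form $Df$ with $f \in L$, the proof is complete.
\end{proof}

\section{Warm-Up: \texorpdfstring{$T^\ast \CC^n$}{T*Cn}}

The following example is not needed later, but it shows how the criterion is applied. Consider the polynomial ring in $x_1, \dots, x_n, y_1, \dots, y_n$ with the standard Poisson bracket, and put
\[
a = x_1 + \dots + x_n, \qquad T = \CC[x_1, y_1] + \dots + \CC[x_n, y_n].
\]
The operator $D = \sum_k \partial / \partial y_k$ is locally nilpotent and maps $T$ onto $T$. Since $T$ generates the polynomial ring, Proposition \ref{prop-criterion} shows that $\lie(T \cup \{a^2\})$ contains every polynomial. Furthermore, $T$ is spanned by the brackets $\{x_k^p, y_k^q\} = pq \, x_k^{p-1} y_k^{q-1}$ with $p, q \geq 1$. So the Hamiltonians $x_k^p$, $y_k^q$ and $a^2$, whose flows are shears, generate all polynomials. This recovers the Hamiltonian density property of $T^\ast \CC^n$, see \cite{For96} and \cite[Section 3]{AH25}.

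\section{The Calogero--Moser space}
\label{sec-camo}

We recall the standard facts that we need. A \emph{word} is a finite product of the matrices $X$ and $Y$, the empty word being $\id$. The conjugation-invariant polynomials on $\matnn^2$ are generated as an algebra by the traces of words, see Procesi \cite[Theorem 1.3]{Pro76}. The subvariety $\widetilde{\camo}_n$ is closed, because $[X,Y] + \id$ has trace $n$ and so never has rank zero. As $\gl_n(\CC)$ is reductive, the restriction map
\begin{equation}
\label{eq-restriction}
\CC[\matnn^2]^{\gl_n(\CC)} \longrightarrow \CC[\camo_n]
\end{equation}
is surjective. Hence the traces of words generate the algebra $\CC[\camo_n]$.

The symplectic form on $\camo_n$ is defined by Hamiltonian reduction of $\tr(dX \wedge dY)$ with respect to the moment map $[X,Y]$, see \cite{Wil98} and \cite{Eti07}. By this construction, \eqref{eq-restriction} preserves Poisson brackets, and the flow of an invariant Hamiltonian descends to the flow of its restriction. We may therefore compute with matrices. Define the matrices $\nabla_X H$ and $\nabla_Y H$ by $dH = \tr(\nabla_X H \, dX + \nabla_Y H \, dY)$. Then $V_H = (\nabla_Y H, -\nabla_X H)$ and
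\begin{equation}
\label{eq-bracket}
\{F, H\} = \tr( \nabla_X F \, \nabla_Y H - \nabla_Y F \, \nabla_X H ).
\end{equation}
The functions in $\FF$ have the following flows, which exist for all $t \in \CC$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c}
Hamiltonian & image of $(X,Y)$ at time $t$ \\
\hline
$\tr Y$ & $(X + t \id, Y)$ \\
$\tr Y^2$ & $(X + 2tY, Y)$ \\
$\tr X^3$ & $(X, Y - 3tX^2)$ \\
$(\tr X)^2$ & $(X, Y - 2t (\tr X) \id)$
\end{tabular}
\end{center}
\medskip

We will use the operators $D = \{\tr X, \cdot\}$ and $E = \frac12 \{\cdot, \tr Y^2\}$. By \eqref{eq-bracket}, they are the directional derivatives
\begin{equation}
\label{eq-DE}
DF = \frac{d}{ds}\Big|_{s=0} F(X, Y + s \id), \qquad
EF = \frac{d}{ds}\Big|_{s=0} F(X + sY, Y).
\end{equation}
Since $D$ lowers the degree of a polynomial in the entries of $Y$, it is locally nilpotent on $\CC[\camo_n]$.

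\section{The ring of invariant functions}
\label{sec-ring}

Define $p_{i,j} \in \CC[\camo_n]$ for $i, j \geq 0$ by
\begin{equation}
\label{eq-pij}
\tr (X + tY)^d = \sum_{i + j = d} p_{i,j} \, t^j, \qquad d \geq 0.
\end{equation}
From now on, $T$ denotes the linear span of all the $p_{i,j}$. It contains $p_{0,0} = n$ and $p_{1,0} = \tr X$.

The next proposition is a symmetrized form of the known fact that the functions $\tr X^i Y^j$ generate $\CC[\camo_n]$, see Etingof and Ginzburg \cite[Section 11]{EG02}. The use of the rank condition to reorder the letters of a word is also known, see \cite[Section 5]{AH25} and \cite[Section 2]{EGNT23}. The argument becomes short when one treats $\tr W$ and $\tr (W ([X,Y] + \id))$ together and averages over all orderings of the word $W$.

\begin{proposition}
\label{prop-ring}
The space $T$ generates $\CC[\camo_n]$ as a commutative algebra.
\end{proposition}

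\begin{proof}
Let $B$ be the subalgebra generated by $T$, and put $R = [X,Y] + \id$. At each point of $\widetilde{\camo}_n$ we can write $R = vw$ with a column $v$ and a row $w$. Thus, for any matrices $P$ and $Q$,
\[
\tr (PRQR) = (wPv)(wQv) = \tr (PR) \tr (QR).
\]
We prove by induction on the length $d$ of a word $W$ that both $\tr W$ and $\tr (WR)$ lie in $B$. This suffices, since the traces of words generate $\CC[\camo_n]$. For $d = 0$ both functions equal $n$.

Let $d \geq 1$. If $P$ and $Q$ are words of total length $d - 2$, then substituting $[X,Y] = R - \id$ gives
\begin{align*}
\tr (P [X,Y] Q) &= \tr (QPR) - \tr (PQ), \\
\tr (P [X,Y] Q R) &= \tr (PR) \tr (QR) - \tr (PQR).
\end{align*}
The right-hand sides lie in $B$ by induction. Consequently, the classes of $\tr W$ and $\tr (WR)$ in the vector space $\CC[\camo_n]/B$ do not change when two adjacent letters of $W$ are exchanged. They depend only on the number $j$ of letters $Y$ in $W$.

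Let $\Sigma$ be the sum of all words of length $d$ with $j$ letters $Y$. We have shown that
\[
\binom{d}{j} \tr W \equiv \tr \Sigma, \qquad \binom{d}{j} \tr (WR) \equiv \tr (\Sigma R) \pmod{B}.
\]
Now $\Sigma$ is the coefficient of $t^j$ in $Z^d$, where $Z = X + tY$. Since $[X,Y] = [Z,Y]$, the cyclicity of the trace gives
\[
\tr (Z^d R) = \tr (Z^d [Z,Y]) + \tr Z^d = \tr Z^d.
\]
Hence $\tr (\Sigma R) = \tr \Sigma = p_{d-j,j} \in B$, which completes the induction.
\end{proof}

\section{Proof of the Hamiltonian Density Property}
\label{sec-proof}

\begin{lemma}
\label{lem-T}
We have $T \subset \lie(\FF)$ and $D(T) = T$.
\end{lemma}

\begin{proof}
We obtain the functions $\tr X^d$ as in \cite[Section 6.3]{AH25}. For $d \geq 1$, formula \eqref{eq-bracket} gives
\begin{align*}
\{\tr X^d, \tr Y\} &= d \tr X^{d-1}, \\
\{\tr X^3, E(\tr X^d)\} &= d \, \{\tr X^3, \tr (X^{d-1} Y)\} = 3d \tr X^{d+1}.
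\end{align*}
The operator $E$ preserves $\lie(\FF)$, since $\tr Y^2 \in \FF$. Starting from $\tr X^3$, we find that $\tr X^d \in \lie(\FF)$ for all $d \geq 0$. Taylor's formula and \eqref{eq-DE} then yield
\[
p_{i,j} = \frac{1}{j!} \, E^j (\tr X^{i+j}) \in \lie(\FF).
\]

By \eqref{eq-DE} we also have $D \tr (X + tY)^{d+1} = (d+1) \, t \tr (X + tY)^{d}$. Comparing coefficients gives $D p_{i,j+1} = (i + j + 1) \, p_{i,j}$ for all $i, j \geq 0$. Together with $D p_{i,0} = 0$, this shows that $D(T) = T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $a = \tr X \in T$. The operator $D = \{a, \cdot\}$ is locally nilpotent, and $D(T) = T$ by Lemma \ref{lem-T}. By Proposition \ref{prop-criterion}, $\lie(T \cup \{a^2\})$ is closed under multiplication, so it equals $\CC[\camo_n]$ by Proposition \ref{prop-ring}. Since $T \subset \lie(\FF)$ and $a^2 \in \FF$, we conclude that $\lie(\FF) = \CC[\camo_n]$.

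The vector fields of the functions in $\FF$ are complete by the table in Section \ref{sec-camo}. By \eqref{eq-antihom}, the Lie algebra they generate contains $V_H$ for every $H \in \CC[\camo_n]$. Embed $\camo_n$ as a closed algebraic submanifold of some $\CC^N$. A holomorphic function on $\camo_n$ extends to an entire function by Cartan's extension theorem, so it is a locally uniform limit of regular functions. By the Cauchy estimates, the corresponding Hamiltonian vector fields converge as well. This is the Hamiltonian holomorphic density property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Here we argue as in \cite{AH25}. The manifold $\camo_n$ is diffeomorphic to the Hilbert scheme of $n$ points in $\CC^2$ \cite[Section 8]{Wil98}, whose odd Betti numbers vanish \cite[Theorem 1.1]{ES87}. Thus $H^1(\camo_n, \CC) = 0$, and every closed holomorphic $1$-form on $\camo_n$ has a holomorphic primitive. Every symplectic holomorphic vector field is therefore Hamiltonian. By the preceding proof, it lies in the closure of the Lie algebra generated by the four complete fields $V_H$, $H \in \FF$. This proves the first assertion.

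For the second assertion we use the basic approximation result of Anders\'en--Lempert theory, see \cite{Var01} and \cite[Sections 4.8--4.10]{For17}: Let $W_t$, $t \in [0,1]$, be a continuous family of holomorphic vector fields on a Stein manifold whose flow exists everywhere up to time one. If each $W_t$ lies in the closure of the Lie algebra generated by a given set of complete holomorphic vector fields, then the time-one map is a locally uniform limit of compositions of flow maps of fields from that set.

A jointly $C^1$-smooth path $\varphi_t$ of symplectic holomorphic automorphisms with $\varphi_0 = \id$ is the flow of the symplectic holomorphic vector fields $W_t = \dot\varphi_t \circ \varphi_t^{-1}$. Hence $\varphi_1$ is a limit of compositions of the flow maps in the table of Section \ref{sec-camo}. Up to a rescaling of $t$, these are the maps in the statement.
\end{proof}

\end{document}
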